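# A short proof of the El Marzguioui–Wiegerinck theorem on plurifinely plurisubharmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Marzguioui and Wiegerinck proved that bounded plurifinely plurisubharmonic functions are plurifinely locally differences of plurisubharmonic functions. They also proved that all plurifinely plurisubharmonic functions are plurifinely continuous, and that their $-\infty$ sets are pluripolar. We give a short proof of all three statements. The main simplification is that a single envelope on $\mathbb C^n$ detects the whole $-\infty$ set. This removes both the plurifine identity theorem and the quasi-Lindelöf property from the proof.

## 1. Introduction

The plurifine topology $\mathcal F$ on $\mathbb C^n$ is the coarsest topology in which plurisubharmonic (psh) functions are continuous. It is generated by the Euclidean open sets and the sets $\{\psi>t\}$, with $\psi$ psh and $t\in\mathbb R$. Topological terms without the prefix $\mathcal F$ are Euclidean.

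A function on a finely open subset of $\mathbb C$ is *finely hypoharmonic* if, on each fine component, it is finely subharmonic or identically $-\infty$. Let $U\subset\mathbb C^n$ be $\mathcal F$-open. A function $f:U\to[-\infty,\infty)$ is *$\mathcal F$-psh* if it is $\mathcal F$-upper semicontinuous and, for every complex line $L$, finely hypoharmonic on the finely open set $U\cap L$.

**Theorem.** *Let $f$ be $\mathcal F$-psh on an $\mathcal F$-open set $U\subset\mathbb C^n$.*

**(a)** *Every $a\in U$ with $f(a)>-\infty$ has an $\mathcal F$-neighbourhood in $U$ on which $f=f_1-f_2$, where $f_1,f_2$ are locally bounded psh functions on $\mathbb C^n$.*

**(b)** *$f$ is $\mathcal F$-continuous.*

**(c)** *If $U$ is $\mathcal F$-connected and $f\not\equiv-\infty$, then $\{f=-\infty\}$ is pluripolar.*

These are the main results of El Marzguioui and Wiegerinck [EW2, Theorem 3.1, Corollary 3.2, Theorem 4.1]. There, (a) is stated for bounded $f$ and $U$, with $f_1,f_2$ defined near $a$. The extension to unbounded $f$ is in [EFW, Theorem 2.4].

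### The known proof

The simplest proof I know of is the original one. Its argument for (a) and (b) is reproduced in [EFW] and [W]. For (c), [EFW] refers to [EW2], and [W] sketches the same proof. Part (c) also appears in the monograph [EF, Theorem 5.4.3(d)], which I have not been able to consult, and it is an input to Xia's local analytic Bertini theorem [X].

In [EW2], part (a) comes from a gluing construction that goes back to Fuglede [F, pp. 88–90]. Part (c) then takes four steps.

1. Rescaled truncations of $f$ are glued to a local relative extremal function, giving an increasing sequence of psh functions.
2. The regularized limit is identified using the *identity theorem* [EW1, Theorem 5.2], which says that $\{f=-\infty\}$ has empty $\mathcal F$-interior.
3. The Bedford–Taylor theorem on negligible sets shows that $\{f=-\infty\}$ is $\mathcal F$-locally pluripolar.
4. The local statements are assembled using the quasi-Lindelöf property [BT2] and the pluripolarity of countable unions of pluripolar sets.

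The identity theorem in step 2 is a main result of [EW1]. Its proof uses the Beurling–Nevanlinna projection theorem to find circles of uniform size in slices of $\mathcal F$-open sets. It also needs a polygonal connectedness lemma for these slices and Fuglede's one-variable theorem [F, Theorem 12.9].

### What is new

Let $W=\{f>-\infty\}$. Let $v$ be the upper envelope of the bounded functions $u\le \mathbf 1_W$ on $\mathbb C^n$ for which $u+|z|^2$ is psh, and let $v^*$ be its upper semicontinuous regularization. We show in a few lines that

$$U\cap\{v^*>0\}\ =\ \text{the $\mathcal F$-closure of $W$ in $U$}.$$

The left side is $\mathcal F$-open and the right side is $\mathcal F$-closed in $U$. Under the hypotheses of (c), both therefore equal $U$. Hence $\{f=-\infty\}$ lies in the single negligible set $\{v<v^*\}$.

Steps 2 and 4 thus disappear, along with the results behind them, and no other theorem takes their place. The identity theorem becomes a consequence of the proof.

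For (a) and (b) the gain is smaller, since the gluing idea remains that of [F] and [EW2]. We start from the definition of $\mathcal F$, so we need neither compact $\mathcal F$-neighbourhoods nor the description of $\mathcal F$ by thinness. We also never truncate $f$: the one formula (1) below serves for all three parts.

## 2. The quoted results

Besides elementary properties of psh functions, we use two classical inputs. Both are also used in [EW2]. The first concerns one variable only, and the second concerns ordinary psh functions only.

**(F) Basic properties of finely hypoharmonic functions in $\mathbb C$** [F, §§8–9, in particular Theorems 8.7 and 9.8]. Fine hypoharmonicity is a finely local property. It holds for subharmonic functions and is preserved by sums, positive multiples and finite maxima. A locally bounded, finely hypoharmonic function on an open set is subharmonic.

**(BT) Negligible sets are pluripolar** [BT1, Theorem 7.1], [K, Theorem 4.7.6]. If $w$ is the supremum of a nonempty family of psh functions that is locally uniformly bounded above, then $w^*$ is psh and $\{w<w^*\}$ is pluripolar. In particular, this set is Lebesgue null.

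## 3. Two lemmas

Put

$$\mathcal Q=\{u:\mathbb C^n\to\mathbb R\ :\ u\text{ is bounded and }u+|z|^2\text{ is psh}\}.$$

Functions in $\mathcal Q$ are upper semicontinuous and $\mathcal F$-continuous. In the definition, $|z|^2$ may be replaced by $|z-a|^2$, because the difference is pluriharmonic.

The first lemma is a global form of Bedford and Taylor's description of a base for $\mathcal F$ [BT2].

**Lemma 1.** *Let $G$ be $\mathcal F$-open and $a\in G$. There is $\varphi\in\mathcal Q$ with*

$$\varphi\le1,\qquad \varphi(a)>0,\qquad \varphi<0\ \text{ outside }G.$$

*In particular, a nonempty $\mathcal F$-open set is not Lebesgue null.*

*Proof.* By the definition of $\mathcal F$, there are a ball $B$ centred at $a$ and psh functions $\psi_1,\dots,\psi_k$ on $B$, with $k\ge1$, such that

$$a\in B\cap\bigcap_i\{\psi_i>t_i\}\subset G.$$

After adding constants and rescaling, we may assume that $\psi_i(a)=0$ and $t_i=-k$. Shrink $B$ so that every $\psi_i<1$ on $B$. Then $\psi=\sum_i\psi_i$ satisfies $\psi(a)=0$, $\psi<k$ on $B$, and $\psi\le-1$ on $B\setminus G$.

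For large $C>0$, the function

$$\chi=\max\{\psi-C|z-a|^2,\,-1\}$$

equals $-1$ near $\partial B$. Extend it by $-1$ to $\mathbb C^n$. Then $\chi$ is bounded, $\chi+C|z-a|^2$ is psh, $\chi(a)=0$, and $\chi=-1$ outside $G$. Take $\varphi=\delta(\chi+\tfrac12)$ with $\delta>0$ small.

If $G$ were null, then $\varphi<0$ almost everywhere. The submean inequality for $\varphi+|z-a|^2$ on $B(a,r)$ would give $\varphi(a)\le r^2$ for every $r>0$, a contradiction. ∎

The second lemma is the gluing step.

**Lemma 2.** *Let $g\le0$ be $\mathcal F$-psh on an $\mathcal F$-open set $G$, and let $\varphi\in\mathcal Q$ be negative outside $G$. Define $u=\max\{\varphi+g,0\}$ on $G$ and $u=0$ elsewhere. Then $u\in\mathcal Q$.*

*Proof.* Since $0\le u\le\max\{\varphi,0\}$, the function $u$ is bounded. Put $w=u+|z|^2$. Then

$$w=\max\{(\varphi+|z|^2)+g,\ |z|^2\}\ \text{ on }G,\qquad w=|z|^2\ \text{ on }\{\varphi<0\}.$$

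These two $\mathcal F$-open sets cover $\mathbb C^n$. By (F), $w$ is subharmonic on every complex line.

It remains to see that a locally bounded function $w$ with this property is upper semicontinuous. This is due to Lelong [L], and we include a proof by induction on $n$. The case $n=1$ is clear.

For $(z',t)\in\mathbb C^{n-1}\times\mathbb C$, let $w_r(z',t)$ be the area mean of $w(z',\cdot)$ over the disc with centre $t$ and radius $r$. By the induction hypothesis and Fatou's lemma, $w_r$ is upper semicontinuous in $z'$. Since $w$ is locally bounded, $w_r$ is continuous in $t$, locally uniformly in $z'$. So $w_r$ is jointly upper semicontinuous. Finally, $w=\inf_{r>0}w_r$ because $w(z',\cdot)$ is subharmonic, so $w$ is upper semicontinuous too. ∎

## 4. Proof of the Theorem

Given $a\in U$, choose a real number $c>f(a)$. The set $G=\{z\in U:f(z)<c\}$ is $\mathcal F$-open and contains $a$. Take $\varphi$ from Lemma 1. By Lemma 2, for every $\varepsilon>0$ the function

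$$
u_\varepsilon=
\begin{cases}
\max\{\varphi+\varepsilon(f-c),\,0\}&\text{on }G,\\
0&\text{outside }G
\end{cases}
\tag{1}
$$

belongs to $\mathcal Q$.

**Proof of (a).** If $f(a)>-\infty$, choose $\varepsilon$ so small that $u_\varepsilon(a)>0$. Then $\{u_\varepsilon>0\}$ is an $\mathcal F$-neighbourhood of $a$ contained in $G$. On it,

$$f=\Big(c+\frac{u_\varepsilon+|z|^2}{\varepsilon}\Big)-\frac{\varphi+|z|^2}{\varepsilon}.$$

Both terms are locally bounded and psh on $\mathbb C^n$.

**Proof of (b).** At points where $f$ is finite, $\mathcal F$-continuity follows from (a). At points where $f=-\infty$, it is the same as $\mathcal F$-upper semicontinuity.

**Proof of (c).** Let $W=\{z\in U:f(z)>-\infty\}$, and let $\overline W$ be its $\mathcal F$-closure in $U$. Define

$$v=\sup\{u\in\mathcal Q:\ u\le\mathbf 1_W\text{ on }\mathbb C^n\},\qquad A=\{z\in U:v^*(z)>0\}.$$

Then $0\le v\le\mathbf 1_W$. By (BT), applied to $v+|z|^2$, we have $v^*\in\mathcal Q$, and the set $N=\{v<v^*\}$ is pluripolar. In particular, $A$ is $\mathcal F$-open. Since $v=0$ outside $W$,

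$$A\setminus W\subset N. \tag{2}$$

We claim that $A=\overline W$.

The set $A\setminus\overline W$ is $\mathcal F$-open, and it is Lebesgue null by (2). By Lemma 1 it is empty. So $A\subset\overline W$.

Conversely, let $a\in\overline W$, and form the functions (1) for this point. Each $u_\varepsilon$ is at most $1$. It vanishes outside $G$ and wherever $f=-\infty$. Hence $u_\varepsilon\le\mathbf 1_W$, and so $u_\varepsilon\le v\le v^*$. Letting $\varepsilon\to0$ gives

$$\varphi\le v^*\quad\text{on }W\cap G.$$

The point $a$ lies in the $\mathcal F$-closure of $W\cap G$, and both $\varphi$ and $v^*$ are $\mathcal F$-continuous. Therefore $v^*(a)\ge\varphi(a)>0$, that is, $a\in A$. This proves the claim.

Thus $A$ is both $\mathcal F$-open and $\mathcal F$-closed in $U$, and it contains $W\neq\emptyset$. As $U$ is $\mathcal F$-connected, $A=U$. Now (2) says that $\{f=-\infty\}\subset N$, which is pluripolar. ∎

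## 5. Remarks

**1. The identity theorem.** By (c) and Lemma 1, an $\mathcal F$-psh function on an $\mathcal F$-domain that equals $-\infty$ on a nonempty $\mathcal F$-open set is identically $-\infty$. This recovers [EW1, Theorem 5.2]. For this conclusion we only need $N$ to be Lebesgue null, which does not require Monge–Ampère theory.

**2. Uniformity in (a).** Suppose that $|f|\le M$ on $U$. In (1), take $G=U$, $c=M$, and $\varepsilon$ with $2M\varepsilon<\varphi(a)$. The decomposition then holds on $\{\varphi>2M\varepsilon\}$, and neither this set nor $f_2$ depends on $f$. This recovers the refinement [EFW, Theorem 2.4(b)].

**3. Graphs.** Without any connectedness assumption, the proof of (c) shows that $\overline W\setminus W$ is pluripolar. Let $h$ be $\mathcal F$-holomorphic on $U$. Then $\log|t-h(z)|$ is $\mathcal F$-psh on $U\times\mathbb C$ [EFW, Proposition 2.9(b)], and its $-\infty$ set is the graph of $h$. The graph meets each vertical line in at most one point, so it has no $\mathcal F$-interior. It therefore equals $\overline W\setminus W$ for this function, and is pluripolar.
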